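\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Local tensor valuations that are continuous at one convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\D}{{\rm d}}
\newcommand{\SO}{{\rm SO}}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Hug and Schneider classified the tensor-valued support measures of convex bodies in $\R^n$ that are translation covariant, $\SO(n)$ covariant, locally defined and weakly continuous. We show that the classification remains valid if weak continuity is replaced by continuity of the total tensor at a single body, for example at one ball not centred at the origin. Moreover, locality is needed only for open sets. We determine all bodies that can serve for this purpose: for translation covariance of degree $q$, they are those whose affine surface area is not carried by $q$ spheres centred at the origin. The result is stable, since the oscillation of the total tensor at such a body controls the distance from the classified space on all convex bodies. Without any continuity assumption, we prove an integral representation with bounded densities and, in the translation invariant case, find all possible sets of continuity points.

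\medskip

{\em Key words and phrases:} Local tensor valuation; support measure; automatic continuity; affine surface area; stability; classification theorem

\medskip

{\em Mathematics subject classification:} 52A20, 52B45
\end{abstract}

\section{Introduction}

The aim of this paper is to find out how much continuity is needed in the classification of local tensor valuations on convex bodies. We first describe the results that lead to this question.

By Hadwiger's theorem \cite{Had57}, the intrinsic volumes span the continuous, motion invariant, real valuations on convex bodies. Alesker \cite{Ale99} proved a counterpart for tensor values, in which the Minkowski tensors take their place. Apart from the volume and its moments, these functionals are total values of measures on the normal bundle, and the measures can be characterized as well. On polytopes, this requires no continuity. For the support measures this is due to Glasauer \cite{Gla97}, and for tensor-valued measures to Schneider \cite{Sch13} and to Hug and Schneider \cite{HS14,HS16a}. On general convex bodies, Hug and Schneider classified the weakly continuous local tensor valuations, first under ${\rm O}(n)$ covariance \cite{HS14} and then, following a discovery of Saienko \cite{Sai16}, under $\SO(n)$ covariance \cite{HS16b}. The latter result is Theorem \ref{HS} below.

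Recent work has relaxed other hypotheses in related characterizations. Schuhmacher and Wannerer \cite{SW26} characterize Federer's curvature measures without assuming nonnegativity. Knoerr \cite{Kno26a} treats area measures that are equivariant under a compact group acting transitively on the sphere. Both papers formulate locality with open sets, as we shall do, but they require continuity at every body. Substitutes for continuity have been studied for real valuations: measurability and local boundedness on polytopes in \cite{Kno26b}, and upper semicontinuity by Ludwig and Reitzner \cite{LR99} and by Ludwig \cite{Lud00}.

The local version of the affine surface area shows that continuity cannot be deleted from Theorem \ref{HS}. Our main result, Theorem \ref{main} in Section \ref{s3}, says that it is enough to assume it for the total tensor and at one body. The theorem identifies exactly the bodies for which this is true, and it includes a linear stability estimate. Theorem \ref{HS} is used, not reproved: what we show is that its hypotheses follow from much weaker ones. Theorems \ref{rep} and \ref{points} describe what remains if no continuity is assumed.

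The basic construction cuts small pieces from arbitrary normal bundles and arranges many congruent copies of them along a smooth body. Such arrangements are in the spirit of \cite{LR99,Lud00}. From the calculus of variations we borrow the blow-up method of Fonseca and M\"uller \cite{FM92} and Morrey's test by oscillating perturbations \cite{Mor52}. Sections \ref{s4}--\ref{s7} lead to a formula for the upper envelope of an arbitrary covariant local mapping. The proof of Theorem \ref{main} is completed in Sections \ref{s8} and \ref{s9}. Section \ref{s10} shows that our locality assumption holds for every valuation concentrated on the normal bundle.

\section{Notation and Preliminaries}\label{s2}

Let $n\ge2$ and $d=n-1$. We write $\Kn$ for the space of nonempty compact convex sets in $\R^n$, $\Kn_+$ for the subset of bodies with $C^\infty$ boundary and positive curvatures, and $B^n$ for the unit ball. Points of $\Sigma^n=\R^n\times{\mathbb S}^{n-1}$ are denoted by $\xi=(x,u)$, $\xi'=(x',u')$, and so on, and $U(\xi,r)$ is the open ball in $\Sigma^n$ for the metric of $\R^{2n}$. The normal bundle $\Nor K\subset\Sigma^n$ is the set of support elements of $K$. All motions are proper, and a motion $g$ with rotation part $\vartheta$ acts by $g\xi=(gx,\vartheta u)$. The space $\T^p$ of symmetric tensors of rank $p$ carries an invariant scalar product. Products of tensors are symmetric, and $Q$ is the metric tensor.

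Fix $0\le q\le p$. For a mapping $\Gamma:\Kn\times{\mathcal B}(\Sigma^n)\to\T^p$ we consider the following properties.
\begin{itemize}
\item[(a)] $\Gamma(K,\cdot)$ is a $\T^p$-valued measure for each $K$.
\item[(b)] $\Gamma(\vartheta K,\vartheta\eta)=\vartheta\Gamma(K,\eta)$ for $\vartheta\in\SO(n)$, and $\Gamma$ is translation covariant of degree $q$, that is,
$$\Gamma(K+t,\eta+t)=\sum_{j=0}^q\Gamma_{p-j}(K,\eta)\frac{t^j}{j!}\qquad(t\in\R^n)$$
with tensors $\Gamma_{p-j}(K,\eta)\in\T^{p-j}$, which may vanish.
\item[(c)] $\Gamma$ is locally defined: $\eta\cap\Nor K=\eta'\cap\Nor K'$ implies $\Gamma(K,\eta)=\Gamma(K',\eta')$.
\item[(d)] $K\mapsto\Gamma(K,\cdot)$ is weakly continuous.
\end{itemize}
We shall replace (c) by the following consequence of it.
\begin{itemize}
\item[(c$'$)] $\Gamma(K,\cdot)$ is concentrated on $\Nor K$. If $\eta$ is \emph{open} and $\eta\cap\Nor K=\eta\cap\Nor K'$, then $\Gamma(K,\eta)=\Gamma(K',\eta)$.
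\end{itemize}
In the situation of (c$'$), the two measures agree on all open subsets of $\eta$ and hence on all Borel subsets.

For a polytope $P$ and a $k$-face $F$, let $\nu(P,F)$ be the set of unit normal vectors at $F$ and $Q_{L(F)}$ the metric tensor of the direction space of $F$. Up to normalization, the mappings of Hug and Schneider are the weakly continuous extensions to $\Kn$ of
$$\sum_{\dim F=k}\int_F\int_{\nu(P,F)}{\bf 1}_\eta(x,u)\,x^ru^s\,Y\,\cH^{d-k}(\D u)\,\cH^k(\D x).$$
The choice $Y=Q_{L(F)}^j$, $j\in\{0,1\}$, gives $\phi_k^{r,s,j}$. For $n=3$ and $k=1$, the choice $Y=v_F(v_F\times u)$, with a unit vector $v_F$ parallel to $F$, gives $\widetilde\phi^{r,s,0}$. For $n=2$, the choice $Y=\overline u$, the vector $u$ rotated by $\pi/2$, gives $\widetilde\phi_k^{r,s}$.

\begin{theorem}[Hug and Schneider {\cite[Thm.~4]{HS16b}}]\label{HS}
Let $\widetilde T_p(\Kn)$ be the space of mappings satisfying {\rm(a)--(d)} with $q=p$. It has a basis consisting of the following mappings, where $m,r,s\ge0$ and $0\le k\le n-1$:
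\begin{itemize}
\item $Q^m\phi_k^{r,s,j}$ with $2m+2j+r+s=p$ and $j\in\{0,1\}$, where $j=0$ if $k\in\{0,n-1\}$;
\item in addition, if $n=3$, $Q^m\widetilde\phi^{r,s,0}$ with $2m+r+s+2=p$;
\item in addition, if $n=2$, $Q^m\widetilde\phi_k^{r,s}$ with $2m+r+s+1=p$.
\end{itemize}
\end{theorem}

Put $z(\xi)=x+u$. This map sends $\Nor K$ onto the boundary of $K+B^n$. Since $\langle x-x',u-u'\rangle\ge0$ on $\Nor K$, we have there
$$\|\xi-\xi'\|\le\|z(\xi)-z(\xi')\|\le\sqrt2\,\|\xi-\xi'\|.$$
We define $\sigma_K(\eta)=\cH^d(z(\eta\cap\Nor K))$. In terms of the support measures, $\sigma_K=\sum_k\binom dk\Theta_k(K,\cdot)$. In particular, $\sigma_K$ depends weakly continuously on $K$; see \cite[Sec.~4.2]{Sch14}. On $\Nor K$, `almost all' refers to $\sigma_K$.

Identify $\R^d$ with $e_n^\perp$ and $\SO(d)$ with the stabilizer of $e_n$. Choose rotations $\vartheta_u$ with $\vartheta_u(-e_n)=u$, Borel measurable in $u$, smooth near $-e_n$, and with $\vartheta_{-e_n}={\rm id}$. The Gauss map of $K+B^n$ is $1$-Lipschitz. For almost all $\xi\in\Nor K$ it is differentiable at $z(\xi)$, and its differential is a symmetric endomorphism $S$ of $u^\perp$ with eigenvalues in $[0,1]$. We put $A_K(\xi)=\vartheta_u^{-1}S\vartheta_u$. This is an element of
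$$\cA=\{A:\ A\text{ a symmetric }d\times d\text{ matrix},\ 0\le A\le I\}.$$
Its eigenvalues are $k_i/(1+k_i)$, where $k_1,\dots,k_d\in[0,\infty]$ are the generalized principal curvatures of $K$. We call $\xi$ \emph{elliptic} if $0<A_K(\xi)<I$. The affine surface area measure has a density with respect to $\sigma_K$ that is positive precisely at the elliptic support elements (see \cite{Hug96}); this fact serves only to interpret our results.

Almost everywhere on $\Nor K\cap\Nor K'$, the two normal bundles have the same tangent space, and hence $A_K=A_{K'}$. Therefore, for every locally bounded Borel function $\Phi$,
\begin{equation}\label{loc}
(K,\eta)\mapsto\int_\eta\Phi(\xi,A_K(\xi))\,\sigma_K(\D\xi)\quad\text{has property (c)}.
\end{equation}

\section{The Classification Theorem}\label{s3}

We say that $K$ is \emph{$q$-curved} if there are no numbers $R_1,\dots,R_q\ge0$ such that $\|x\|\in\{R_1,\dots,R_q\}$ for almost all elliptic support elements $(x,u)$ of $K$. Thus, $0$-curved means having positive affine surface area. Every body in $\Kn_+$, other than a ball centred at the origin, is $q$-curved for all $q$. Put
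$$\osc(\Gamma,K_0)=\limsup_{L\to K_0}\|\Gamma(L,\Sigma^n)-\Gamma(K_0,\Sigma^n)\|.$$
In all such upper limits, $L=K_0$ is allowed. Our main result is the following.

\begin{theorem}\label{main}
Let $0\le q\le p$ and $K_0\in\Kn$.

{\rm(1)} Suppose that $K_0$ is $q$-curved. There is a constant $c=c(n,p,K_0)$ such that for every $\Gamma$ with properties {\rm(a), (b), (c$'$)} there exists $\Gamma_0\in\widetilde T_p(\Kn)$ with
$$\|\Gamma(K,\eta)-\Gamma_0(K,\eta)\|\le c\,\osc(\Gamma,K_0)\int_\eta(1+\|x\|)^q\,\sigma_K(\D\xi)$$
for all $K\in\Kn$ and all Borel sets $\eta$. In particular, if the total tensor $K\mapsto\Gamma(K,\Sigma^n)$ is continuous at $K_0$, then $\Gamma$ is a linear combination of the mappings listed in Theorem \ref{HS}.

{\rm(2)} If $K_0$ is not $q$-curved, there is a mapping with properties {\rm(a), (b), (c)} that is weakly continuous at $K_0$ and does not belong to $\widetilde T_p(\Kn)$.
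\end{theorem}

For example, a motion invariant mapping with (a) and (c$'$) whose total value is the $k$th intrinsic volume must be the suitably normalized $k$th support measure. No continuity of the measures has to be assumed.

As in \cite{Ale99,HS14}, we pass to translation invariant mappings. Let $V$ be a finite-dimensional Euclidean space with an orthogonal representation of $\SO(n)$. Let $\cL(V)$ be the space of translation invariant, $\SO(n)$ covariant mappings $\Delta$ that assign to each $K\in\Kn$ a $V$-valued measure and satisfy (c$'$). For
\begin{equation}\label{V}
V=\bigoplus_{k=0}^q\T^{p-k},\qquad P_x(v_0,\dots,v_q)=\sum_{k=0}^qx^kv_k,
\end{equation}
we claim that the mappings with (a), (b), (c$'$) are exactly the mappings
\begin{equation}\label{red}
\Gamma_\Delta(K,\eta)=\int_\eta P_x\,\Delta(K,\D\xi),\qquad\Delta\in\cL(V).
\end{equation}
Clearly $\Gamma_\Delta$ has these properties. Conversely, if $\Gamma$ has them, then
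$$\Gamma_{p-q}(K,\eta)t^q=\sum_{i=0}^q(-1)^{q-i}\binom qi\Gamma(K+it,\eta+it).$$
Multiplication by $t^q$ is injective for $t\ne0$, so $\Gamma_{p-q}$ inherits (a), (c$'$) and rotation covariance. It is translation invariant, because the top degree part of a polynomial does not change under a shift of the variable. Subtracting $\frac1{q!}\int_\eta x^q\,\Gamma_{p-q}(K,\D\xi)$ from $\Gamma$ lowers the degree of translation covariance. The claim follows by induction.

Until the end of Section \ref{s7}, $V$ is arbitrary and $\Delta\in\cL(V)$ is fixed.

\section{Automatic Absolute Continuity}\label{s4}

Put $\gamma(\xi,\xi')=\langle x-x',u\rangle$. This function is motion invariant and nonnegative on pairs from one normal bundle. Since $\gamma(\xi,\xi)=0$, two sets $Z,Z'$ with $\gamma>0$ on $Z\times Z'$ are disjoint. For any four points of $\Sigma^n$,
\begin{align}\label{id}
\gamma(\xi,\xi')={}&\gamma(\xi,\xi_0)+\gamma(\xi_0,\xi_1)+\gamma(\xi_1,\xi')\nonumber\\
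&+\langle x_1-x_0,u_0-u\rangle+\langle x'-x_1,u_1-u\rangle .
\end{align}

\begin{lemma}\label{L1}
{\rm(i)} Let $Z\subset\Sigma^n$ be bounded and nonempty, with $\gamma\ge0$ on $Z\times Z$. Then $Z\subset\Nor L$, where $L$ is the closed convex hull of $\{x:(x,u)\in Z\}$.

{\rm(ii)} If $Z$ is relatively open in $\Nor K$ and $gZ\subset\Nor L$, where $g$ is a motion with rotation part $\vartheta$, then $\Delta(L,g\eta)=\vartheta\Delta(K,\eta)$ for all Borel sets $\eta\subset Z$.

{\rm(iii)} For $K\in\Kn_+$ there is a number $M=M(K)\ge2$ with the following property. Let $r>0$ and $\xi_0,\xi_1\in\Nor K$ with $\|\xi_0-\xi_1\|\ge Mr$. For $i=0,1$, let $Z_i$ be a subset of some normal bundle with $\xi_i\in Z_i\subset U(\xi_i,r)$. Then $\gamma>0$ on $Z_0\times Z_1$.
\end{lemma}

\begin{proof}
Assertion (i) is immediate. In (ii), both $\Nor gK$ and $\Nor L$ are topological $d$-manifolds, so $gZ$ is relatively open in $\Nor L$, by invariance of domain. Hence, some open subset of $\Sigma^n$ meets both normal bundles exactly in $gZ$, and (c$'$) applies.

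In (iii), put $\delta=\|\xi_0-\xi_1\|$. Since $K$ is smooth with positive curvatures, $\gamma(\xi_0,\xi_1)\ge c_K\delta^2$ with a constant $c_K>0$. By (\ref{id}), $\gamma\ge c_K\delta^2-2\delta r-r^2$ on $Z_0\times Z_1$. This is positive if $M$ is large.
\end{proof}

\begin{proposition}\label{dom}
There is a constant $c$ such that the variation measure satisfies $|\Delta|(K,\cdot)\le c\,\sigma_K$ for all $K\in\Kn$.
\end{proposition}

\begin{proof}
It suffices to find $c,r_0>0$ such that
\begin{equation}\label{ball}
|\Delta|(K,U(\xi,r))\le c\,r^d\qquad(K\in\Kn,\ \xi\in\Nor K,\ 0<r\le r_0).
\end{equation}
Indeed, covering by small balls then bounds $|\Delta|(K,\eta)$ by a fixed multiple of $\cH^d(\eta\cap\Nor K)\le\sigma_K(\eta)$.

Let $M=M(B^n)$. Choose nonempty relatively open sets $S_1,S_2,\ldots\subset\Nor B^n$ such that each $S_m$ has a positive distance $\rho_m$ from the union of the others. There is $c_m>0$ such that, for all $0<r\le1$, the set $S_m$ contains at least $c_mr^{-d}$ points with mutual distances at least $Mr$.

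Suppose that (\ref{ball}) fails for all $c,r_0$. Then there are $K_m$, $\xi_m\in\Nor K_m$ and $r_m\le\min\{1,\rho_m/M\}$ such that the set $Z_m=U(\xi_m,r_m)\cap\Nor K_m$ satisfies $|\Delta|(K_m,Z_m)\ge r_m^d/c_m$. For each of the separated points of $S_m$ belonging to $r=r_m$, take a copy of $Z_m$ under a motion that sends $\xi_m$ to this point. By Lemma \ref{L1}(iii) and (i), all these copies, for all $m$, are pairwise disjoint and lie in the normal bundle of one convex body $L$. By Lemma \ref{L1}(ii), the copies of $Z_m$ contribute at least $1$ to $|\Delta|(L,\Sigma^n)$, for every $m$. This is impossible, since a $V$-valued measure has finite total variation.
\end{proof}

Let $\|\Delta\|$ be the least constant in Proposition \ref{dom}. With this norm, $\cL(V)$ is complete: a Cauchy sequence converges in total variation for each $K$, and the defining properties pass to the limit. We also obtain a description of all mappings under consideration.

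\begin{theorem}\label{rep}
Let $V$ and $P_x$ be given by {\rm(\ref{V})}. A mapping $\Gamma$ has properties {\rm(a), (b), (c$'$)} if and only if
$$\Gamma(K,\eta)=\int_\eta P_x\,\theta(K,\xi)\,\sigma_K(\D\xi),$$
where $\theta$ is a bounded $V$-valued function on $\{(K,\xi):\xi\in\Nor K\}$ that is Borel measurable in $\xi$, depends only on the germ of $\Nor K$ at $\xi$, and satisfies $\theta(gK,g\xi)=\vartheta\theta(K,\xi)$ for every motion $g$ with rotation part $\vartheta$.
\end{theorem}

\begin{proof}
Sufficiency is clear. For the converse, write $\Gamma=\Gamma_\Delta$. Let $\theta(K,\xi)$ be the limit of $\Delta(K,U(\xi,1/m))/\sigma_K(U(\xi,1/m))$ as $m\to\infty$ if it exists, and $0$ otherwise. The assertion follows from Proposition \ref{dom} and the differentiation theorem for measures.
\end{proof}

The density need not be a function of the curvatures. For $p=0$ one may take, for instance, the indicator function of the set of points near which $\Nor K$ is real analytic. Nevertheless, the upper envelope of $\Delta$ will turn out to be a curvature integral.

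\section{Tangent Pairs}\label{s5}

Put $o=(e_n,-e_n)$ and suppose that $o\in\Nor K$. Then $K+B^n$ contains $e_n+B^n$ and lies above $\R^d$. Over the open unit disc, its lower boundary is the graph of a convex, locally $C^{1,1}$ function $w_K$ with $0\le w_K(y)\le\|y\|^2$. We consider only $\|y\|<1/2$, where convexity gives $\|\nabla w_K(y)\|\le4\|y\|$.

Let $\xi_K(y)\in\Nor K$ be defined by $z(\xi_K(y))=(y,w_K(y))$. Its normal vector is $(\nabla w_K(y),-1)/J_K(y)$, where $J_K=(1+\|\nabla w_K\|^2)^{1/2}$ is the area element. Uniformly in $K$, for almost all $y$,
\begin{equation}\label{chart}
J_K(y)=1+O(\|y\|^2),\qquad A_K(\xi_K(y))=\nabla^2w_K(y)+O(\|y\|).
\end{equation}
If $u,u'$ are the normal vectors of $\xi_K(y),\xi_K(y')$, then
\begin{equation}\label{gap}
\gamma(\xi_K(y),\xi_K(y'))=\frac{w_K(y')-w_K(y)-\langle\nabla w_K(y),y'-y\rangle}{J_K(y)}-\frac12\|u-u'\|^2.
\end{equation}
On the disc of radius $1/(2r)$ we define the rescaled function and measure
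$$w_{K,r}(y)=r^{-2}w_K(ry),\qquad\Delta_{K,r}(\beta)=r^{-d}\Delta(K,\xi_K(r\beta)).$$
The Lebesgue density of $\Delta_{K,r}$ is bounded by $\|\Delta\|J_K(ry)\le3\|\Delta\|$.

We call $(A,v)\in\cA\times V$ a \emph{tangent pair} if there are bodies $K_j$ with $o\in\Nor K_j$ and positive numbers $r_j\to0$ such that
\begin{equation}\label{tan}
w_{K_j,r_j}(y)\to\tfrac12\langle Ay,y\rangle\ \text{ locally uniformly},\qquad\Delta_{K_j,r_j}\to v\,\cH^d\ \text{ vaguely}.
\end{equation}
By convexity, the gradients then converge locally uniformly to $Ay$. Since the densities are bounded, the measures converge on every bounded Borel set.

Let $\cT$ be the set of tangent pairs. We have $\|v\|\le\|\Delta\|$ on $\cT$. Both kinds of convergence in (\ref{tan}) are metrizable on the families in question, so a diagonal argument shows that $\cT$ is compact. Put $C(A)=\{v:(A,v)\in\cT\}$. By covariance,
\begin{equation}\label{cov}
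C(\tau A\tau^{-1})=\tau C(A)\qquad(\tau\in\SO(d)).
\end{equation}

\begin{lemma}\label{L2}
If $K_j\to K$, then $\Delta(K_j,\cdot)$ has a weakly convergent subsequence. The limit of every such subsequence is of the form $v\,\sigma_K$, with $v(\xi)\in\vartheta_uC(A_K(\xi))$ for almost all $\xi$.
\end{lemma}

\begin{proof}
By Proposition \ref{dom} and the weak convergence $\sigma_{K_j}\to\sigma_K$, subsequential limits exist and have the form $\mu=v\,\sigma_K$ with bounded $v$. We pass to such a subsequence. Consider a Lebesgue point of $v$ at which $A_K$ exists. After a motion, this point is $o$. Choose support elements of $K_j$ converging to $o$, and move them to $o$ by motions converging to the identity. This changes neither $K$ nor $\mu$, so we may assume that $o\in\Nor K_j$.

Fix $r$, and define $\mu_r$ from $\mu$ as $\Delta_{K,r}$ was defined from $\Delta(K,\cdot)$. Then $w_{K_j,r}\to w_{K,r}$ locally uniformly and $\Delta_{K_j,r}\to\mu_r$ vaguely on the disc of radius $1/(2r)$. For the latter, note that the lower boundary can be singled out by a continuous cut-off in $u$: it satisfies $\langle u,e_n\rangle\le-1/3$, while $\langle u,e_n\rangle>0$ on the upper boundary.

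As $r\to0$, we have $w_{K,r}(y)\to\frac12\langle A_K(o)y,y\rangle$ locally uniformly and $\mu_r\to v(o)\cH^d$ vaguely. A diagonal sequence shows that $(A_K(o),v(o))\in\cT$.
\end{proof}

Every $A$ with $0<A<I$ equals $A_K(o)$ for some ellipsoid $K$. Lemma \ref{L2} for constant sequences and the compactness of $\cT$ therefore show that $C(A)\ne\emptyset$ for all $A\in\cA$. We can thus define
$$H(A,\lambda)=\max\{\langle\lambda,v\rangle:v\in C(A)\}\qquad(A\in\cA,\ \lambda\in V).$$
By (\ref{cov}), the number $H(A_K(\xi),\vartheta_u^{-1}\lambda)$ does not depend on the choice of $\vartheta_u$.

\section{The Approximating Bodies}\label{s6}

We now realize prescribed tangent pairs along a smooth body. Let $K\in\Kn_+$. A \emph{seed} at $\xi_0\in\Nor K$ is a triple $(A,v,\kappa)$ such that $(A,v)\in\cT$, $0<\kappa<1$, the matrix $A$ commutes with $A'=A_K(\xi_0)$, and
\begin{equation}\label{seed}
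\kappa A<A',\qquad\kappa(I-A)<I-A'.
\end{equation}

\begin{lemma}\label{L3}
To each seed one can assign a neighbourhood $N$ of $\xi_0$ in $\Nor K$ such that the following holds. Let finitely many seeds be given, and for each of them a relatively open set $E\subset N$, these sets being pairwise disjoint. Then there are bodies $L_j\to K$ such that $\Delta(L_j,\cdot)$ converges weakly to a measure $\widetilde v\,\sigma_K$, where for each seed
$$\|\widetilde v-\vartheta_{u_0}v\|\le3\|\Delta\|(1-\kappa^d)\quad\text{almost everywhere on }E.$$
\end{lemma}

\begin{proof}
We may assume that $\Delta\ne0$. Put $W=(-\frac12,\frac12)^d$ and $M=M(K)$.

\emph{One seed.} After a motion, $\xi_0=o$ and $A,A'$ are diagonal. Choose $K_j,r_j$ as in (\ref{tan}), write $r=r_j$, and let
$$Z_j=\xi_{K_j}(r\kappa W)\subset U(o,\sqrt d\,r).$$
For $\alpha\in{\mathbb Z}^d$ with $\|r\alpha\|<1/4$, put $\xi_\alpha=\xi_K(r\alpha)$. Let $g_\alpha$ be the motion with rotation part $\vartheta_{u_\alpha}$ that sends $o$ to $\xi_\alpha$. We claim that there is $\rho\in(0,1/4)$ such that, for all large $j$,
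\begin{equation}\label{comp}
\gamma>0\ \text{ on }\ g_\alpha Z_j\times g_\beta Z_j\qquad\text{if }\alpha\ne\beta\text{ and }\|r\alpha\|,\|r\beta\|<\rho .
\end{equation}
Otherwise, there is a sequence of pairs $\xi=g_\alpha\xi_{K_j}(ra_j)$, $\xi'=g_\beta\xi_{K_j}(rb_j)$ with $\gamma(\xi,\xi')\le0$, along which $j\to\infty$ and $r\alpha,r\beta\to0$. By Lemma \ref{L1}(iii), $\beta-\alpha$ is bounded. Thus we may assume that $\beta-\alpha=m\ne0$ is constant and that $a_j\to a$, $b_j\to b$ with $|a_i|,|b_i|\le\kappa/2$ for all coordinates $i$. In $\R^d\times\R^d$ we then have
\begin{gather*}
r^{-1}(\xi-\xi_\alpha)\to((I-A)a,Aa),\qquad r^{-1}(\xi'-\xi_\beta)\to((I-A)b,Ab),\\
r^{-1}(\xi_\beta-\xi_\alpha)\to((I-A')m,A'm).
\end{gather*}
We apply (\ref{id}) with the intermediate points $\xi_\alpha,\xi_\beta$ and use (\ref{gap}) for its first three terms. It follows that $2r^{-2}\gamma(\xi,\xi')$ converges to
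\begin{multline*}
\langle A(I-A)a,a\rangle+\langle A'(I-A')m,m\rangle+\langle A(I-A)b,b\rangle\\
-2\langle(I-A')m,Aa\rangle+2\langle(I-A)b,A'm-Aa\rangle .
\end{multline*}
With $s=A_{ii}$ and $t=A'_{ii}$, the contribution of the $i$th coordinate equals
$$s(1-s)(a_i+b_i)^2+\big(tm_i-2sa_i\big)\big((1-t)m_i+2(1-s)b_i\big).$$
If $m_i=0$, this is $s(1-s)(a_i-b_i)^2\ge0$. If $m_i\ne0$, it is positive, because by (\ref{seed}) both factors in the second term have the sign of $m_i$. So the limit is positive. This contradiction proves (\ref{comp}). We put $N=\xi_K(\{\|y\|<\rho\})$, where $\rho$ will be decreased once more below, in dependence on the seed only.

\emph{Assembling the pieces.} For each of the given seeds, retain those $\xi_\alpha\in E$ whose distance from $\Nor K\setminus E$ is at least $M\sqrt d\,r$. Let $Y_j$ be the union of the corresponding pieces $g_\alpha Z_j$, over all seeds. Add to $Y_j$ the points of $\Nor K$ that lie in none of the sets $E$.

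For large $j$, the pieces are pairwise disjoint, and $\gamma\ge0$ on all pairs from the resulting set. For two pieces of the same seed, this is (\ref{comp}). For pieces of different seeds, and for a piece and an added point, it follows from Lemma \ref{L1}(iii). The remaining pairs lie in a common normal bundle. By Lemma \ref{L1}(i), the set is contained in the normal bundle of a body $L_j$. Since the set converges to $\Nor K$ in the Hausdorff metric, $L_j\to K$.

By Lemma \ref{L1}(ii) and (\ref{tan}), uniformly in $\alpha$,
$$\sigma_{L_j}(g_\alpha Z_j)=r^d(\kappa^d+o(1)),\qquad\Delta(L_j,g_\alpha Z_j)=r^d(\kappa^d\vartheta_{u_\alpha}v+o(1)).$$
The sets $\xi_K(r\alpha+rW)$ with retained $\alpha$ lie in $E$, and their union fills $E$ up to a measure tending to zero. Let $\zeta=\kappa^d/J_K$ on each set $E$, in the coordinates of its seed, and $\zeta=0$ elsewhere. By convergence of Riemann sums, the restrictions of $\sigma_{L_j}$ and $\Delta(L_j,\cdot)$ to $Y_j$ converge weakly to $\zeta\sigma_K$ and $\zeta\,\vartheta_uv\,\sigma_K$, respectively.

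Since $\sigma_{L_j}\to\sigma_K$, the restriction of $\sigma_{L_j}$ to the complement of $Y_j$ converges to $(1-\zeta)\sigma_K$. By Proposition \ref{dom}, a subsequence of $\Delta(L_j,\cdot)$ thus converges to a measure $\widetilde v\sigma_K$ with $\|\widetilde v-\zeta\vartheta_uv\|\le\|\Delta\|(1-\zeta)$ on $E$. Hence
$$\|\widetilde v-v\|\le2\|\Delta\|(1-\zeta)+\|\vartheta_uv-v\|\le3\|\Delta\|(1-\kappa^d)$$
almost everywhere on $E$, if $\rho$ was chosen small enough.
\end{proof}

\begin{lemma}\label{L4}
The function $H$ is continuous on $\cA\times V$.
\end{lemma}

\begin{proof}
Let $A,A'\in\cA$ commute, let $0<\kappa<1$, and suppose that $\kappa A\le A'$ and $\kappa(I-A)\le I-A'$. We first show that
\begin{equation}\label{dist}
\dist(v,C(A'))\le3\|\Delta\|(1-\kappa^d)\qquad\text{for }v\in C(A).
\end{equation}
If both matrix inequalities are strict, choose an ellipsoid $K$ with $A_K(o)=A'$, and apply Lemma \ref{L3} to the seed $(A,v,\kappa)$ at $o$. By Lemma \ref{L2}, $\widetilde v(\xi)\in\vartheta_uC(A_K(\xi))$ almost everywhere. Letting $\xi\to o$ and using the compactness of $\cT$, we get (\ref{dist}). In general, replace $A'$ by $(1-\varepsilon)A'+\frac\varepsilon2I$ and $\kappa$ by $(1-\varepsilon)\kappa$, and let $\varepsilon\to0$.

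Upper semicontinuity of $H$ follows from the compactness of $\cT$. For lower semicontinuity, let $A_m\to A$. By (\ref{cov}) and the compactness of $\SO(d)$, we may assume that all these matrices are diagonal. For every $\kappa<1$ we then have $\kappa A\le A_m$ and $\kappa(I-A)\le I-A_m$ for large $m$, and (\ref{dist}) applies.
\end{proof}

\begin{lemma}\label{L5}
For $K\in\Kn$ there are $K_m\in\Kn_+$ with $K_m\to K$ such that, for every continuous function $f:\Sigma^n\to V$,
$$\int H(A_{K_m},\vartheta_u^{-1}f)\,\D\sigma_{K_m}\to\int H(A_K,\vartheta_u^{-1}f)\,\D\sigma_K .$$
\end{lemma}

\begin{proof}
We may assume that $0\in K$. The gauge function $\varphi$ of $K+B^n$ is convex, and locally of class $C^{1,1}$ away from $0$. With a smooth approximate identity $(k_m)$ on $\SO(n)$, put
$$\varphi_m(y)=\int_{\SO(n)}\varphi(\vartheta y)k_m(\vartheta)\,\D\vartheta+\frac{\|y\|}m .$$
This is the gauge function of a body $M_m\in\Kn_+$. On the unit sphere, $\varphi_m\to\varphi$ and $\nabla\varphi_m\to\nabla\varphi$ uniformly, and $\nabla^2\varphi_m\to\nabla^2\varphi$ boundedly and in measure.

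At the boundary point in direction $y$, the second fundamental form of $K+B^n$ is the restriction of $\varphi\nabla^2\varphi/\|\nabla\varphi\|$ to $\nabla\varphi(y)^\perp$. It is at most the identity. Since $\varphi$ and $\nabla\varphi$ are uniformly continuous on the sphere and $\nabla^2\varphi$ is bounded there, averaging changes this upper bound only by $o(1)$.

Hence, for suitable $t_m\to1$, all principal radii of $t_mM_m$ exceed $1$. Subtracting $1$ from the support function on the sphere, we obtain $t_mM_m=K_m+B^n$ with $K_m\in\Kn_+$, and $K_m\to K$. In the radial parametrizations of the parallel bodies, the points, normals and area elements converge uniformly, and the second fundamental forms converge in measure. The assertion follows from Lemma \ref{L4} and bounded convergence.
\end{proof}

\section{The Upper Envelope}\label{s7}

For a continuous function $f:\Sigma^n\to V$, put
$$\overline\Delta(K,f)=\limsup_{L\to K}\int\langle f(\xi),\Delta(L,\D\xi)\rangle .$$
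By its definition, $\overline\Delta(\cdot,f)$ is upper semicontinuous on $\Kn$.

\begin{proposition}\label{env}
For all $K\in\Kn$,
$$\overline\Delta(K,f)=\int H\big(A_K(\xi),\vartheta_u^{-1}f(\xi)\big)\,\sigma_K(\D\xi).$$
\end{proposition}

\begin{proof}
The inequality $\le$ follows from Lemma \ref{L2}. By Lemma \ref{L5} and upper semicontinuity, it suffices to prove $\ge$ for $K\in\Kn_+$. In this case the integrand, which we denote by $h$, is continuous on $\Nor K$.

Let $0<\kappa<1$. For each $\xi_0\in\Nor K$, choose $v\in C(A_K(\xi_0))$ with $\langle f(\xi_0),\vartheta_{u_0}v\rangle=h(\xi_0)$. Then $(A_K(\xi_0),v,\kappa)$ is a seed. Inside its neighbourhood $N$, choose a relatively open ball around $\xi_0$, with boundary of measure zero, on which $\langle f,\vartheta_{u_0}v\rangle\ge h-(1-\kappa)$. Finitely many of these balls cover $\Nor K$. Removing from each the closures of the preceding ones, we obtain disjoint relatively open sets that cover almost all of $\Nor K$. Lemma \ref{L3} gives
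$$\overline\Delta(K,f)\ge\int\big[h-(1-\kappa)-3\|\Delta\|(1-\kappa^d)\|f\|\big]\,\D\sigma_K .$$
Now let $\kappa\to1$.
\end{proof}

\begin{lemma}\label{L6}
For each $\lambda\in V$, the function $H({\rm diag}(a_1,\dots,a_d),\lambda)$ is concave in each variable $a_i\in[0,1]$.
\end{lemma}

\begin{proof}
Consider $i=1$ and put $E={\rm diag}(1,0,\dots,0)$. Let $A$ be diagonal with $0<A<I$, and let $\phi$ be a smooth $1$-periodic function with $0<A+\phi''(t)E<I$ for all $t$. We show that
\begin{equation}\label{jensen}
\int_0^1H(A+\phi''(t)E,\lambda)\,\D t\le H(A,\lambda).
\end{equation}
Since every smooth periodic function with mean zero is of the form $\phi''$, and since $H$ is continuous, this implies the assertion.

Choose $K\in\Kn_+$ with $A_K(o)=A$. Let $0\le\chi\le1$ be a smooth function on $\R^d$ with small support and with $\chi=1$ near $0$. In the boundary of $K+B^n$, replace the graph of $w_K$ by that of
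$$w_K(y)+\varepsilon^2\chi(y)\phi(y_1/\varepsilon).$$
The Hessian of this function is $\nabla^2w_K(y)+\chi(y)\phi''(y_1/\varepsilon)E+O(\varepsilon)$. If the support of $\chi$ and $\varepsilon$ are small, the new hypersurface has all principal curvatures in $(0,1)$. So it bounds a body $K_\varepsilon+B^n$ with $K_\varepsilon\in\Kn_+$, and $K_\varepsilon\to K$ as $\varepsilon\to0$.

Let $\psi\ge0$ be continuous, supported near $o$, with $\psi(o)>0$. By Proposition \ref{env} and the upper semicontinuity of $\overline\Delta(\cdot,\psi\lambda)$,
$$\limsup_{\varepsilon\to0}\int\psi\,H(A_{K_\varepsilon},\vartheta_u^{-1}\lambda)\,\D\sigma_{K_\varepsilon}\le\int\psi\,H(A_K,\vartheta_u^{-1}\lambda)\,\D\sigma_K .$$
On the support of $\psi$, the two values of $H$ differ from $H(A+\phi''(y_1/\varepsilon)E,\lambda)$ and $H(A,\lambda)$, respectively, by errors that tend to zero uniformly with $\varepsilon$ and the diameter of this support. The first of these functions converges weakly to its mean as $\varepsilon\to0$. Dividing by $\int\psi\,\D\sigma_K$ and shrinking the support of $\psi$, we obtain (\ref{jensen}).
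\end{proof}

The width $D(A,\lambda)=H(A,\lambda)+H(A,-\lambda)$ of $C(A)$ is nonnegative and has the same concavity property. A nonnegative concave function $h$ on $[0,1]$ satisfies
$$a(1-a)\,h(\tfrac12)\le h(a)\le2h(\tfrac12).$$
We apply this to one eigenvalue after the other. By (\ref{cov}), and because $\frac12I$ is diagonal in every orthonormal basis, we get
\begin{equation}\label{harnack}
\det(A(I-A))\,D(\tfrac12I,\lambda)\le D(A,\lambda)\le2^dD(\tfrac12I,\lambda)\qquad(A\in\cA,\ \lambda\in V).
\end{equation}

\section{Completing the Proof of Theorem \ref{main}(1)}\label{s8}

Let $V$ be given by (\ref{V}), and let $K_0$ be $q$-curved. By (\ref{red}), we have to consider the mappings $\Gamma_\Delta$ with $\Delta\in\cL(V)$. Put $\osc\Delta=\osc(\Gamma_\Delta,K_0)$. By Proposition \ref{dom}, this is a continuous seminorm on $\cL(V)$. Constants $c_1,c_2,\dots$ depend only on $n,p,q,K_0$.

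\medskip

\noindent{\bf Step 1.} \emph{For all $A\in\cA$ we have ${\rm diam}\,C(A)\le c_1\osc\Delta$.}

Define a seminorm on $V$ by
$$\|v\|_*=\int\det(A_{K_0}(I-A_{K_0}))\,\|P_x\vartheta_uv\|\,\sigma_{K_0}(\D\xi).$$
It is a norm. In fact, suppose that $v=(v_0,\dots,v_q)\ne0$ and $\|v\|_*=0$. Then $\sum_k(\vartheta_u^{-1}x)^kv_k=0$ for almost all elliptic support elements of $K_0$. The symmetric tensor algebra is an integral domain, so the nonzero polynomial $\sum_kv_kX^k$ has at most $q$ roots in it. Hence $\|x\|=\|\vartheta_u^{-1}x\|$ takes at most $q$ values on these support elements, which contradicts the assumption on $K_0$.

Let $v$ be a difference of two points of $C(\frac12I)$ that realize its diameter. Then $D(\frac12I,\lambda)\ge|\langle\lambda,v\rangle|$ for all $\lambda$. For a unit tensor $e\in\T^p$, put $f(\xi)=P_x^*e$, where $P_x^*$ is the adjoint of $P_x$. The integral of $f$ with respect to $\Delta(L,\cdot)$ is $\langle e,\Gamma_\Delta(L,\Sigma^n)\rangle$. Proposition \ref{env} and (\ref{harnack}) therefore give
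\begin{align}\label{key}
2\osc\Delta&\ge\overline\Delta(K_0,f)+\overline\Delta(K_0,-f)=\int D(A_{K_0},\vartheta_u^{-1}f)\,\D\sigma_{K_0}\nonumber\\
&\ge\int\det(A_{K_0}(I-A_{K_0}))\,|\langle e,P_x\vartheta_uv\rangle|\,\sigma_{K_0}(\D\xi).
\end{align}
Summing over an orthonormal basis of $\T^p$, we find $\|v\|_*\le2(\dim\T^p)\osc\Delta$. The equivalence of norms on $V$ and the right inequality in (\ref{harnack}) finish Step 1.

\medskip

\noindent{\bf Step 2.} \emph{If $\osc\Delta=0$, then $\Gamma_\Delta\in\widetilde T_p(\Kn)$.}

By Step 1, each $C(A)$ consists of one point $F(A)$, and $F$ is continuous by Lemma \ref{L4}. Lemma \ref{L2}, applied to constant sequences, gives
$$\Delta(K,\eta)=\int_\eta\vartheta_uF(A_K(\xi))\,\sigma_K(\D\xi).$$
Applied to arbitrary sequences $K_j\to K$, it shows that every subsequential limit of $\Delta(K_j,\cdot)$ is this measure. Thus $\Gamma_\Delta$ has property (d). It has property (c) by (\ref{loc}).

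\medskip

\noindent{\bf Step 3.} \emph{There is a bounded linear map $\ell:\cL(V)\to V^n$ such that}
\begin{equation}\label{peetre}
\|\Delta\|\le c_1\osc\Delta+\|\ell(\Delta)\| .
\end{equation}

Fix a cube $P$ and, for $k=0,\dots,d$, an orthogonal projection $E_k\in\cA$ of rank $k$. On a Borel set $\eta_k\subset\Nor P$ of positive measure, $A_P$ is a projection of rank $k$. Choose $\tau_\xi\in\SO(d)$ measurably with $A_P(\xi)=\tau_\xi E_k\tau_\xi^{-1}$ on $\eta_k$, and put
$$\ell_k(\Delta)=\frac1{\sigma_P(\eta_k)}\int_{\eta_k}(\vartheta_u\tau_\xi)^{-1}\Delta(P,\D\xi),\qquad\ell=(\ell_0,\dots,\ell_d).$$
By Lemma \ref{L2} and (\ref{cov}), $\ell_k(\Delta)$ lies in the convex hull of $C(E_k)$. Hence, for all unit vectors $\lambda$,
\begin{equation}\label{low}
H(A,\lambda)\ge-\|\ell(\Delta)\|
\end{equation}
whenever $A$ is an orthogonal projection. Lemma \ref{L6} and (\ref{cov}) extend this to all $A\in\cA$. Consequently,
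$$H(A,\lambda)=D(A,\lambda)-H(A,-\lambda)\le c_1\osc\Delta+\|\ell(\Delta)\|.$$
By Lemma \ref{L2}, the same bound holds for the norm of the density of $\Delta(K,\cdot)$, for every $K$. This is (\ref{peetre}).

\medskip

\noindent{\bf Step 4.} We conclude with the compactness argument known as Peetre's lemma. Let $\cL_0$ be the kernel of the seminorm $\osc$. We claim that $\dist(\Delta,\cL_0)\le c_2\osc\Delta$. Otherwise, there are $\Delta_m$ with $\dist(\Delta_m,\cL_0)=1$, $\|\Delta_m\|\le2$ and $\osc\Delta_m\to0$. Along a subsequence, $\ell(\Delta_m)$ converges. By (\ref{peetre}), this subsequence is a Cauchy sequence. Its limit belongs to $\cL_0$ and has distance $1$ from it, a contradiction.

Thus, for each $\Delta$ there is $\Delta_0\in\cL_0$ with $\|\Delta-\Delta_0\|\le2c_2\osc\Delta$. By Step 2, $\Gamma_0=\Gamma_{\Delta_0}$ belongs to $\widetilde T_p(\Kn)$. Since $\|P_x\|\le c_3(1+\|x\|)^q$, the estimate of Theorem \ref{main}(1) follows. \qed

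\section{The Points of Continuity}\label{s9}

The \emph{type} of $A\in\cA$ is the pair $(k,l)$ of the multiplicities of its eigenvalues $0$ and $1$. The type of a support element is that of $A_K(\xi)$; it counts the vanishing and the infinite principal curvatures. A set $\cU$ of types is \emph{increasing} if, together with $(k,l)$, it contains all types $(k',l')$ with $k'\ge k$ and $l'\ge l$.

For an increasing set $\cU$, let $\cZ\subset\cA$ be the closed set of matrices with type in $\cU$. Put $G(A)=\min\{1,\dist(A,\cZ)\}$, with $G=1$ if $\cZ$ is empty, and define
$$\Pi_\cU(K,\eta)=\int_\eta{\bf 1}\{0<A_K<I\}\,G(A_K)\,\D\sigma_K .$$
This mapping belongs to $\cL(\R)$, has property (c) by (\ref{loc}), and vanishes on polytopes.

\begin{lemma}\label{L7}
For $\Delta=\Pi_\cU$ we have $C(A)=\{0\}$ if $A\in\cZ$, while $C(A)$ contains more than one point if $A\notin\cZ$.
\end{lemma}

\begin{proof}
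Let $A\in\cZ$ and $v\in C(A)$, with $K_j,r_j$ as in (\ref{tan}). Put $B_j(y)=A_{K_j}(\xi_{K_j}(r_jy))\in\cA$ for $y\in W=(-\frac12,\frac12)^d$. By (\ref{chart}) and the uniform convergence of the gradients, $\int_WB_j\to A$. If $Ab=0$, then
$$\int_W\|B_jb\|^2\le\int_W\langle B_jb,b\rangle\to0.$$
If $Ab=b$, the same holds for $I-B_j$. Let $E'$ be the orthogonal projection onto the eigenspace of $A$ for the eigenvalue $1$, and $E$ the projection onto the sum of the eigenspaces for eigenvalues in $(0,1)$. Then $B_j-(E'+EB_jE)\to0$ in $L^2(W)$. Since $\cU$ is increasing, $E'+EB_jE\in\cZ$. Therefore $\int_WG(B_j)\to0$, and so $v=0$.

Now let $A\notin\cZ$. Lemma \ref{L2} for ellipsoids and the compactness of $\cT$ give $G(A)\in C(A)$, and $G(A)>0$. On the other hand, $\ell(\Delta)=0$, so the argument for (\ref{low}) yields $H(A,-1)\ge0$. Thus $C(A)$ also contains a nonpositive number.
\end{proof}

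\begin{proof}[Proof of Theorem \ref{main}{\rm(2)}]
Suppose that $\|x\|\in\{R_1,\dots,R_q\}$ for almost all elliptic support elements of $K_0$. We regard $x$ and $u$ as Lipschitz functions of $z$ on the boundary of $K_0+B^n$, with differentials $I-S$ and $S$. The differential of a Lipschitz function vanishes almost everywhere on each level set.

Applied to $\|x\|^2$, this shows that $x$ is orthogonal to $(I-S)u^\perp=u^\perp$ at almost all elliptic support elements. Hence $x=\pm R_iu$ for some $i$. Applied to $x-\rho u$ with $\rho=\pm R_i$, it gives $I-S=\rho S$ almost everywhere on $\{x=\rho u\}$. At an elliptic support element this forces $\rho>0$. Thus the function
$$Y(x,u)=u^{p-q}\prod_{i=1}^q(x-R_iu)$$
vanishes at almost all elliptic support elements of $K_0$. (For $q=0$, these form a null set.)

Let $\cU$ consist of all types except $(0,0)$, and put $\Gamma(K,\eta)=\int_\eta Y\,\D\Pi_\cU(K,\cdot)$. This mapping has properties (a), (b), (c), and $\Gamma(K_0,\cdot)=0$. If $K_j\to K_0$, then by Lemmas \ref{L2} and \ref{L7} every subsequential limit of $\Pi_\cU(K_j,\cdot)$ is absolutely continuous with respect to $\sigma_{K_0}$ and concentrated on the elliptic support elements. Hence $\Gamma(K_j,\cdot)\to0$ weakly, so $\Gamma$ is weakly continuous at $K_0$.

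However, $\Gamma$ vanishes on all polytopes, but not on $RB^n$ if $R>0$ and $R\notin\{R_1,\dots,R_q\}$. Therefore, it does not have property (d).
\end{proof}

For an increasing set $\cU$, let $\Kn_\cU$ be the set of bodies for which almost all support elements have their type in $\cU$. These finitely many sets are the only possible sets of continuity points in the translation invariant case.

\begin{theorem}\label{points}
Let $p\ge0$. A subset of $\Kn$ is the set of points of weak continuity of a translation invariant mapping with properties {\rm(a), (b), (c$'$)} if and only if it equals $\Kn_\cU$ for an increasing set $\cU$ of types.
\end{theorem}

\begin{proof}
Let $\Delta\in\cL(\T^p)$. By Proposition \ref{env}, $\Delta$ is weakly continuous at $K$ if and only if $\int D(A_K,\vartheta_u^{-1}f)\,\D\sigma_K=0$ for all continuous $f$. Using countably many constant functions $f$, we see that this holds if and only if $C(A_K(\xi))$ is a single point for almost all $\xi$.

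A nonnegative concave function on $[0,1]$ with an interior zero vanishes identically. Hence, by Lemma \ref{L6}, if $C(A)$ is a single point for a diagonal matrix $A$, this remains true when the entries of $A$ lying in $(0,1)$ are changed arbitrarily within $[0,1]$. By (\ref{cov}), the matrices for which $C(A)$ is a single point are therefore exactly those with type in some increasing set $\cU$.

Conversely, by Lemma \ref{L7}, the mapping $\Pi_\cU$ is weakly continuous precisely at the bodies of $\Kn_\cU$. The same then holds for $\int_\eta u^p\,\D\Pi_\cU(K,\cdot)$.
\end{proof}

\section{Valuations Concentrated on the Normal Bundle}\label{s10}

The valuation property was not assumed above. We finally show that, together with a support condition, it can replace locality in Theorem \ref{main}(1).

\begin{proposition}
Suppose that $\Gamma$ has property {\rm(a)}, that $\Gamma(\cdot,\eta)$ is a valuation for each $\eta$, and that $\Gamma(K,\cdot)$ is concentrated on $\Nor K$ for each $K$. Then $\Gamma$ has property {\rm(c$'$)}.
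\end{proposition}

\begin{proof}
Let $\eta$ be open with $\eta\cap\Nor K=\eta\cap\Nor L$, and let $\xi_0$ be a point of this set. It suffices to show that $\Gamma(K,\cdot)$ and $\Gamma(L,\cdot)$ agree near $\xi_0$.

We note two operations that do not change the measure near $\xi_0$. The first is intersection with a closed halfspace containing $x_0$ in its interior; this follows from the valuation property and the support condition. Intersecting with a small cube, we see that bodies which coincide near $x_0$ have the same measure near $\xi_0$. The second is addition of a segment $[0,b]$ with $\langle b,u_0\rangle<0$. Indeed,
$$\Gamma(K,\cdot)+\Gamma(K+[-b,b],\cdot)=\Gamma(K+[0,b],\cdot)+\Gamma(K+[-b,0],\cdot),$$
and $\xi_0$ is a support element of $K+[0,b]$, but neither of $K+[-b,b]$ nor of $K+[-b,0]$.

Let $Z$ be the sum of the segments $[0,\pm b_i-\varepsilon u_0]$, where $b_1,\dots,b_d$ is an orthonormal basis of $u_0^\perp$. For small $\varepsilon>0$, every unit normal vector $u$ of $Z$ at $0$ satisfies $(x_0,u)\in\eta$. It remains to show that $K+Z$ and $L+Z$ coincide near $x_0$.

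Let $(y_j,u_j)\in\Nor(K+Z)$ with $y_j\to x_0$. Write $y_j=x_j+c_j$ with $(x_j,u_j)\in\Nor K$ and $(c_j,u_j)\in\Nor Z$. An accumulation point $(x,c,u)$ of $(x_j,c_j,u_j)$ satisfies $\langle c,u_0\rangle=\langle x_0-x,u_0\rangle\ge0$. Hence $c=0$, $x=x_0$ and $(x,u)\in\eta$. For large $j$ it follows that $(x_j,u_j)\in\Nor L$, and so $(y_j,u_j)\in\Nor(L+Z)$.

Thus, the support elements of $K+Z$ over a neighbourhood of $x_0$ are support elements of $L+Z$. Using the nearest point map of $K+Z$, we conclude that a point near $x_0$ lying outside $K+Z$ also lies outside $L+Z$. The roles of $K$ and $L$ can be interchanged, which completes the proof.
\end{proof}

\end{document}
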